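# TWO CRITICAL VALUES FOR THE DIOECIOUS BRANCHING PARTICLE SYSTEM WITH RAPID STIRRING

Claude

*Autonomous unpublished manuscript*

Yu proved that the two-sex branching particle system with lily-pad stirring at rate $\varepsilon^{-2}$ has a nontrivial stationary distribution when the birth rate is very large and $\varepsilon$ is small. We identify the limit of the critical birth rate in every dimension. For $d\ge2$ we expand it to order $\varepsilon^2$ and show that it is strictly smaller than the critical rate for survival from a finite set. Between the two rates, the empty phase and the populated phase are both stable.

**1. The particle model.** The following model of sexual reproduction is due to Yu [14]. Every site $x\in\varepsilon\mathbb Z^d$ has one nest for a male and one for a female, and $\xi^1(x),\xi^2(x)\in\{0,1\}$ record which are occupied. We write $x\sim y$ for nearest neighbors.

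1. *Birth.* Each empty nest at $x$ is filled at rate $\lambda$ times the number of doubly occupied sites $y\sim x$.
2. *Death.* Occupied nests are emptied at rate 1.
3. *Lily-pad stirring.* Each unordered pair of neighboring sites exchanges its entire contents at rate $\varepsilon^{-2}$.

The process is attractive and increasing in $\lambda$. It has two natural critical values:
$$\lambda_e(\varepsilon)=\inf\{\lambda:\text{there is a nontrivial stationary distribution}\},$$
$$\lambda_f(\varepsilon)=\inf\{\lambda:\text{some finite population survives with positive probability}\}.$$
The main result of [14], Theorem 1.4, says that $\lambda_e(\varepsilon)$ stays bounded as $\varepsilon\to0$. Its proof requires $2d\lambda\ge8800$. We determine the asymptotics of both critical values.

1.1. *The limiting PDE.* Put $c=2d\lambda$ and
$$\eta(x)=\big(\tfrac12(\xi^1(x)+\xi^2(x)),\ \xi^1(x)\xi^2(x)\big)\in\{(0,0),(\tfrac12,0),(1,1)\}.$$
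Then $\eta$ is itself an attractive Markov process. Let $\Delta_\varepsilon$ be the lattice Laplacian, and let a bar denote the average over the $2d$ neighbors. With $B(m,v)=(1-m,\,2m-2v)$ and a martingale $M$,
$$d\eta=(\Delta_\varepsilon\eta+F^\varepsilon(\eta))\,dt+dM,\qquad F^\varepsilon(\eta)=c\,\bar\eta_2B(\eta)-(\eta_1,2\eta_2).\tag{1}$$
The limiting equation for $U=(m,v)$ is
$$\partial_tU=\Delta U+F(U),\qquad F=(f,g)=\big(cv(1-m)-m,\ 2cv(m-v)-2v\big).\tag{2}$$
In the variables $(u,v)=(2m-v,v)$, the densities of nonempty and of doubly occupied sites, this is system (10) of [14].

For $c>4$ the zeros of $F$ are $0$ and $U_\pm=(m_\pm,m_\pm^2)$, where $m_-<m_+$ solve $cm(1-m)=1$. There is an increasing traveling wave $\Phi(x+st)$, with a unique speed $s=s(c)$:
$$s\Phi'=\Phi''+F(\Phi),\qquad\Phi(-\infty)=0,\quad\Phi(\infty)=U_+.\tag{3}$$
The population advances when $s>0$.

1.2. *The critical values.*

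THEOREM 1.1. *The speed $s(c)$ has exactly one zero $c_*$, and $25/6<c_*<9/2$. For every $d\ge1$, both $2d\lambda_e(\varepsilon)$ and $2d\lambda_f(\varepsilon)$ converge to $c_*$ as $\varepsilon\to0$.*

For $d\ge2$ the two critical values separate at order $\varepsilon^2$.

THEOREM 1.2. *Let $d\ge2$. There are a constant $K>0$, given by (5), and numbers*
$$c_\varepsilon=c_*+\big(a_d\log(1/\varepsilon)+b_d+o(1)\big)\varepsilon^2,\qquad a_d=0\text{ for }d\ge3,$$
*given by (23), such that*
$$2d\lambda_e(\varepsilon)=c_\varepsilon+\frac Kd\varepsilon^2+o(\varepsilon^2),\qquad 2d\lambda_f(\varepsilon)=c_\varepsilon+K\varepsilon^2+o(\varepsilon^2).$$
*More precisely, fix $\beta\in\mathbb R$, let $c=c_\varepsilon+\beta\varepsilon^2$, and let $\varepsilon$ be small.*

(a) *If $\beta<K/d$, then from any initial state every site is eventually empty, almost surely.*

(b) *If $\beta>K/d$, the upper invariant measure is nontrivial. Its mean $E\eta(0)$ tends to $U_+(c_*)$, so its density of males exceeds $3/5$.*

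(c) *If $\beta<K$, every finite population dies out almost surely.*

(d) *If $\beta>K$, the process started from one couple survives with positive probability.*

THEOREM 1.3. *Let $d\ge2$ and $c=c_\varepsilon+\beta\varepsilon^2$ with $K/d<\beta<K$. Suppose that, in addition, empty nests are filled spontaneously at a rate in $(0,e^{-1/\varepsilon}]$. For small $\varepsilon$, this system with positive rates has two distinct translation invariant stationary distributions, whose means tend to $0$ and to $U_+(c_*)$.*

1.3. *Discussion.* Durrett and Neuhauser [7] showed that the sign of a wave speed determines the limiting critical value of scalar bistable models. For individual stirring their criterion gives $c=9/2$ (see [14], Section 1.5). The bound $c_*<9/2$ thus proves Yu's numerical observation that lily-pad stirring favors survival. Corrections of order $\varepsilon^2$, with a logarithm in $d=2$, are known for the stirred contact process; see Berezin and Mytnik [1] and the work of Konno and Katori cited there.

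Equation (2) is rotation invariant and cannot distinguish $\lambda_e$ from $\lambda_f$. We show that a front of the particle system with unit normal $\theta$ moves at a speed proportional to $\varepsilon^2(\beta-K\sum_i\theta_i^4)$. Coexistence caused by direction-dependent speeds goes back to Toom [12]. Guo, Liu and Evans [8] found it in simulations of a quadratic contact process with particle hopping. The principle that $\lambda_e$ requires one advancing direction, while $\lambda_f$ requires all of them, appears in Bessonov and Durrett [2], who build on Bramson and Gray [3]. We know of no earlier proof that the two values differ in a rapidly stirred system with all the symmetries of the lattice. The main difficulty is that in $d=2$ the density fluctuates at order $\varepsilon$, far above the drift to be detected.

Theorem 1.2 shows that the density rises from $0$ to more than $3/5$ within a window of width $o(\varepsilon^2)$. We do not prove that it jumps exactly at $\lambda_e(\varepsilon)$. For the scalar model such a jump is conjectured in [7]; see Huang and Durrett [9] and, for $d=1$, Durrett [6].

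Section 2 studies the wave and proves $K>0$. Section 3 gives fluctuation estimates, which Section 4 uses to compute the speed of planar fronts. Section 5 proves the theorems.

**2. Results on the traveling wave.** We use Theorem 1.1 of Chapter 3 and Theorem 5.1 of Chapter 4 of Volpert, Volpert and Volpert [13].

THEOREM 2.1 ([13]). *Let $F$ be smooth, with nonnegative off-diagonal derivatives on the rectangle with corners $0$ and $U_+$. Suppose these corners are linearly stable zeros. Suppose the rectangle contains finitely many other zeros, at each of which $DF$ is irreducible and has an eigenvalue of positive real part. Then (3) has a monotone solution, unique up to translation, with a unique speed.*

*If $DF(\Phi)$ is irreducible, then $\Phi'>0$ spans the kernel of $\mathcal L=\partial^2-s\partial+DF(\Phi)$, there is no other eigenvalue with nonnegative real part, and $\mathcal L^*\psi=0$ has a positive solution vanishing at $\pm\infty$.*

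Let $f_0(m)=cm^2(1-m)-m$. The eigenvalues of $DF$ are $-1,-2$ at $0$, and $f_0'(m_\pm),-2(1+cm_\pm^2)$ at $U_\pm$. The theorem therefore applies both in the variables $(m,v)$ and in $(u,v)$. Writing $\Phi=(m,v)$, we obtain $0<v'<2m'$.

We take $\psi>0$ in the variables $(m,v)$, normalized by $\int\psi\cdot\Phi'=1$. Since both end states are stable, $\Phi'$ and $\psi$ decay exponentially with all their derivatives, and the essential spectrum of the sectorial operator $\mathcal L$ lies strictly in the left half-plane. Hence
$$\Big\|e^{t\mathcal L}\phi-\Phi'\!\int\psi\cdot\phi\Big\|_\infty\le Ce^{-t/C}\|\phi\|_\infty.\tag{4}$$

2.1. *The sign of the speed.*

LEMMA 2.2. *We have $m^2<v<m$. The speed is continuous in $c$, negative for $4<c\le25/6$, and positive for $c\ge9/2$.*

PROOF. The functions $w=v-m^2$ and $z=m-v$ satisfy
$$sw'=w''+2m'^2-2(1+cv)w,\qquad sz'=z''-(1+2cv)z+cv(1-m)+v.$$
Both are positive by the maximum principle. Multiply the two equations in (3) by $m'$ and $v'$, integrate, and use $v>m^2$:
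$$s\int m'^2>\int_0^{m_+}f_0=\frac{m_+^2(3m_+-2)}{12(1-m_+)},\qquad s\int v'^2<4\int_0^{m_+}r^2f_0(r)\,dr=\frac{m_+^4(5m_+-3)}{15(1-m_+)}.$$
This gives the signs, since $m_+=3/5$ at $c=25/6$ and $m_+=2/3$ at $c=9/2$.

Let $c_n\to c>4$. The speeds $s(c_n)$ are bounded. Otherwise, rescaling $x$ by the speed would give in the limit a monotone orbit of $U'=F(U)$ leaving one of the stable points.

Let $s$ be a limit point of the speeds. Normalize the waves first by $m(0)=m_-/2$ and then by $m(0)=(m_-+m_+)/2$, and pass to limits. If either limit joins $0$ to $U_+$, then $s=s(c)$. If not, we have waves of speed $s$ from $0$ to $U_-$ and from $U_-$ to $U_+$. Project $\Phi-U_-$ on the positive left eigenvector of $DF(U_-)$, whose eigenvalue $\alpha$ is positive. This gives solutions of $z''-sz'+(\alpha+o(1))z=0$ that tend monotonically to $0$, at $+\infty$ for the first wave and at $-\infty$ for the second. The first forces $s<0$ and the second $s>0$, a contradiction. $\square$

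2.2. *The anisotropy constant.* Let $c_*$ be any zero of $s$; uniqueness is proved in Section 5. For the wave at $c=c_*$ define
$$\mu=\int v\,\psi\cdot B(\Phi)>0,\qquad\kappa=\int\psi\cdot\Phi'''',\qquad K=-\frac{\kappa}{12\mu}.\tag{5}$$
Since $\mathcal L\Phi''=-D^2F(\Phi',\Phi')$, we also have
$$\int\psi\cdot D^2F(\Phi',\Phi')=0.\tag{6}$$
For a scalar equation, $\psi$ is a multiple of $\Phi'$ and $\kappa$ vanishes. Here it does not.

PROPOSITION 2.3. *We have $\kappa<0$.*

PROOF. *Step 1: the orbit is convex.* Put $p=m'$ and $y=v'/m'\in(0,2)$. From $\mathcal L\Phi'=0$ we get $p''=-(f_m+f_vy)p$ and
$$(p^2y')'=-p^2G,\qquad G=2cv+(2cm-3cv-1)y-c(1-m)y^2.\tag{7}$$
The function $p'/p$ is bounded, being a global solution of a Riccati equation with bounded coefficient. Since $y$ is bounded, (7) then shows that $y'$ and $y''$ are bounded.

Write $G_y$ for the partial derivative. Along the wave, $G'=G_yy'+2cpy(2-y)$. As a polynomial in $y$, $G$ is concave and positive at $0$, so $G_y<0$ wherever $G=0$.

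The function $p^2y'$ vanishes at $\pm\infty$. At a nonpositive minimum we would have $G=0$ and $(p^2y')''=-p^2G'<0$, which is impossible. Thus $y'>0$.

Moreover $G\to0$ at $\pm\infty$, since otherwise (7) would keep $y'$ away from zero. Solving $G=0$ at the end states shows that $y$ increases from $0$ to $y_+=2m_+\in(6/5,4/3)$.

*Step 2: a formula for $\kappa$.* Put $a=\psi\cdot\Phi'/p^2$ and $b=\psi_2/p>0$. The adjoint equation and the Wronskian identity $\psi'\cdot\Phi'=\psi\cdot\Phi''$ give
$$a'=2by',\qquad(p^2b')'=-p^2(f_va+G_yb).\tag{8}$$
Let a dot denote $d/dy$ along the wave, and set $N=p^2y'^3\ddot b$. By (7) and (8),
$$N=p^2y'(G\dot b-G_yb-f_va)=Gp^2b'-y'(G_yp^2b+f_vp^2a),$$
so $N$ decays exponentially at both ends. Differentiate $\Phi'=p\,(1,y)$ three times and integrate by parts, using $pp'''=(pp''-p'^2/2)'$ and $a'=2by'$. All boundary terms vanish, and
$$\kappa=\int\big[pp'''a+pb(3p''y'+3p'y''+py''')\big]=\int b\,\big(p(py')'\big)'=-\int\dot b\,(py')(py')'=\frac12\int N\,dx.$$

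*Step 3: $b$ is concave in $y$.* Define
$$Z=2y(2-y)\dot b-(2-y)b+a,\qquad H=(2-3y)\dot b+3b.$$
Differentiate the expression for $N$, using (7), (8), $f_v'=-cp$ and $(G_y)'=-2f_vy'+cp(2-y)$. This gives the first of the identities
$$\dot N=cp^3Z,\qquad\dot Z=2y(2-y)\ddot b+H,\qquad\dot H=(2-3y)\ddot b,\tag{9}$$
and the other two follow from $\dot a=2b$. Note that $H=3b>0$ at $y=2/3$.

Since $N\to0$ at both ends, there are intervals $J=[y_1,y_2]\ni2/3$ exhausting $(0,y_+)$ such that $N\le0$ or $Z>0$ at $y_1$, and $N\le0$ or $Z<0$ at $y_2$. Every component of $J\cap\{N>0\}$ then has $Z\ge0$ at its left end and $Z\le0$ at its right end. Integrating $\dot Z$ over these components gives
$$2\int_Jy(2-y)\ddot b^+\,dy\le\int_JH^-\,dy.$$
By (9), $H^-(y)$ is at most the integral of $|2-3r|\,\ddot b^+(r)$ over the interval between $y$ and $2/3$. By Fubini's theorem, the right side is at most $\int_Jk\,\ddot b^+dy$, where
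$$k(y)=y(2-3y)\quad(y\le2/3),\qquad k(y)=(3y-2)(y_+-y)\le\tfrac13\quad(y\ge2/3).$$
In both cases $k(y)\le y(2-y)$. Hence $\ddot b^+=0$ on $J$, and $N\le0$ everywhere. Finally, $N\equiv0$ would give $H\equiv0$ by (9), which is false. $\square$

**3. Fluctuation estimates for lily-pad stirring.** Let $4<c\le5$ and $L=\log(1/\varepsilon)$. A quantity is *negligible* if it is $O(\varepsilon^n)$ for every $n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. As in random matrix theory, $X\prec Y$, or $X=O_\prec(Y)$, means that $|X|\le\varepsilon^{-\alpha}Y$ w.o.p. for every $\alpha>0$. These bounds are uniform in positions, times, directions and initial states.

We use the parameters
$$(\delta,\nu,\sigma_*)=(\varepsilon^{1/2},\varepsilon^{1/2},\varepsilon^{1/4})\ \text{ if }d=1,\qquad(\delta,\nu,\sigma_*)=(\varepsilon^\gamma,\varepsilon,\varepsilon/\delta)\ \text{ if }d\ge2.$$
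The constant $\gamma\le10^{-4}$ is chosen in Lemma 4.2. The symbol $\gamma_0$ denotes a positive constant, independent of $\gamma$, which may decrease from line to line. Long time intervals are rounded to multiples of $\delta$.

Let $S_t=e^{t\Delta_\varepsilon}$ have kernel $p_t$, and let $|\phi|_q$ be the $\ell^q$ norm. Then $|p_t(x,\cdot)|_2\le C\nu/\sqrt{t\wedge1}$, and $\nu\le\sigma_*\sqrt\delta$. We measure deviations by
$$\|Y\|=\sup_x\sup_{0<r\le\delta}\sqrt{r/\delta}\,|S_rY(x)|.$$

*Locality.* Construct the process from Poisson marks. A first moment bound on the sites that can influence $x$ shows that $\eta_t(x)$ is determined by the marks and initial data within distance $\varrho$, outside an event that depends only on those marks and has probability at most
$$Ce^{Ct-\varrho/C}.\tag{10}$$
Similarly, the kernels below have negligible mass beyond distance $\delta^{1/3}\lceil t/\delta\rceil$. Our estimates are therefore local. If the hypotheses hold on a ball of radius at most $\varepsilon^{-5}$, with polynomially bounded data outside, then the conclusions up to time $t$ hold after the radius is reduced by $\lceil t/\delta\rceil$. Suprema and test functions are restricted accordingly. Pointwise bounds then give bounds on suprema by a union bound over a polynomially fine grid.

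3.1. *Stirred particles.* Let $\tilde S_t$, with kernel $\tilde p_t$, be the semigroup of $k$ labeled particles moved by stirring.

LEMMA 3.1. *Let $\varepsilon^2\le t\le1/\varepsilon$. The total variation distance between $\tilde p_t(\mathbf x,\cdot)$ and $p_t^{\otimes k}(\mathbf x,\cdot)$ is at most $C_k(\varepsilon^2/t)^{\gamma_0}$. For $k=2$, off the diagonal,*
$$|\tilde p_t-p_t^{\otimes2}|\le C(\varepsilon^2/t)^{d+\gamma_0}.$$
*The expected time in $[0,t]$ during which two particles are adjacent is $\prec\varepsilon\sqrt t$ if $d=1$, and $\prec\varepsilon^2$ if $d\ge2$.*

PROOF. Use lattice units and put $n=t/\varepsilon^2$. Extending functions to the diagonal by $\phi(x,x)=\phi(x,x+e_1)$ transfers the Nash inequality of $\mathbb Z^{2d}$ to the two-particle chain. So $\tilde p\le Cn^{-d}$. Each particle is a simple random walk, so two particles are within distance $r\ge1$ with probability at most $C(r\log n/\sqrt n)^d$ for $n\ge2$. Integration gives the last claim.

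Let independent walks copy the jumps of the stirred particles whenever no two of the latter are adjacent. The discrepancies are martingales with variance $O(\sqrt n\log n)$. At time $n-n^{3/4}$, with probability $1-O(n^{-\gamma_0})$, the discrepancies are at most $n^{1/3}$ and the particles are at least $n^{2/5}$ apart. They are then very unlikely to become adjacent in the remaining time. Free kernels of duration $n^{3/4}$ started $n^{1/3}$ apart differ by $O(n^{-1/24})$ in total variation. This proves the first claim.

For the pointwise bound, split time in half and combine the first claim with symmetry and the bound $Cn^{-d}$ on both kernels. $\square$

3.2. *Deviation from a smooth profile.* Let $\sigma_*\le\sigma\le1$. Let $\Psi_t(x)$ be deterministic, bounded and Lipschitz in $x$, with
$$\rho:=\Delta_\varepsilon\Psi+F^\varepsilon(\Psi)-\partial_t\Psi=O(\sigma^2).$$
Put $Y=\eta-\Psi$, and assume that $\eta_0$ is deterministic with $\|Y_0\|\le\sigma$. By (1),
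$$dY=(\Delta_\varepsilon Y+A_tY+Q(Y)+\rho)\,dt+dM,\qquad Q(Y)=c\,\bar Y_2B_0Y.\tag{11}$$
Here $A_t=DF^\varepsilon(\Psi_t)$, and $B_0$ is the linear part of $B$. Let $\mathcal E_{t,s}$ be the propagator of $\Delta_\varepsilon+A_t$.

Suppose $\phi_s=S_{t-s}\phi$ or $\phi_s=\mathcal E_{t,s}^*\phi$, with $t\le1$. The energy estimate bounds $\int_0^t(|\nabla_\varepsilon\phi_s|_2^2+|\phi_s|_2^2)\,ds$ by $C|\phi|_2^2$. This controls the predictable quadratic variation below, so Bernstein's inequality for martingales gives
$$\int_0^t\sum\phi_s\cdot dM_s\prec|\phi|_2.\tag{12}$$

For distinct sites put $W_k(t;\mathbf x)=E[Y_t(x_1)\otimes\dots\otimes Y_t(x_k)]$ and $w_k(t)=\sup_{\mathbf x}|W_k(t;\mathbf x)|$, with $w_0=1$ and $w_{-1}=0$. These are variants of the $v$-functions of De Masi and Presutti [4].

LEMMA 3.2. *For $t\le2\delta$ and each $k$, $w_k(t)\prec(1\wedge\sigma\sqrt{\delta/t})^k$. For $Z=Y_\delta-\mathcal E_{\delta,0}Y_0$ and deterministic $\phi$,*
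$$E\sum\phi\cdot Z\prec\delta\sigma^2|\phi|_1,\qquad\sum\phi\cdot Z\prec\delta\sigma^2|\phi|_1+|\phi|_2.$$

PROOF. The three states are affinely independent, so every function of $\eta(x)$ is affine in $Y(x)$. We use this whenever a site is repeated in a product.

*Step 1.* If $\omega\le1$ and $w_k(t)\prec\omega^k$ for all $k$, then
$$\sum\phi\cdot Y_t\prec\omega|\phi|_1+|\phi|_2,\qquad\sum\phi\cdot Q(Y_t)\prec\omega^2|\phi|_1+|\phi|_2.\tag{13}$$
To see this, expand an even moment and group the factors into clusters that share sites. An isolated factor contributes $\omega|\phi|_1$, respectively $\omega^2|\phi|_1$. A cluster of $j\ge2$ factors contributes at most $C|\phi|_j^j\le C|\phi|_2^j$.

*Step 2.* Let $\mathcal S$ generate $\tilde S_t$. Applying the generator of the process gives
$$\partial_tW_k=\mathcal SW_k+\sum_iE[\cdots\otimes(A_tY+Q(Y)+\rho)(x_i)\otimes\cdots]+\sum_{i<j:\,x_i\sim x_j}E[\cdots\Xi_{ij}\cdots].\tag{14}$$
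In the last sum, with $\zeta=\Psi(x_j)-\Psi(x_i)=O(\varepsilon)$, the factors $i$ and $j$ are replaced by
$$\Xi_{ij}=\varepsilon^{-2}\big[\zeta\otimes(Y(x_i)-Y(x_j))+(Y(x_i)-Y(x_j))\otimes\zeta-\zeta\otimes\zeta\big].$$
The two sums in (14) are bounded by
$$C(w_{k+1}+w_k+\sigma^2w_{k-1})+C\,1_{\{\text{some }x_i\sim x_j\}}(\varepsilon^{-1}w_{k-1}+w_{k-2}).$$

Let $\Lambda\ge1$ and $\omega_t=1\wedge\Lambda\sigma\sqrt{\delta/t}$. Suppose that $S_tY_t\prec\omega_t$ for all $t\le2\delta$. We claim that $w_k(t)\prec\omega_t^k$.

We may assume $\omega_t<1$, which implies $\varepsilon^2/t\le\delta$. Apply Duhamel's formula to (14) on $[t/2,t]$. In the initial term, replace $\tilde p_{t/2}$ by $p_{t/2}^{\otimes k}$ using Lemma 3.1, and remove the restriction to distinct sites by inclusion–exclusion. Single indices give $S_{t/2}Y_{t/2}\prec\omega_t$. Blocks of $j\ge2$ equal indices give $O((\nu/\sqrt t)^j)=O(\omega_t^j)$. With the bound on the time spent adjacent, we obtain
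$$w_k(t)\prec\omega_t^k+\sup_{[t/2,t]}\big[\delta^{\gamma_0}(w_k+w_{k+1})+(\sigma_*+\delta\sigma^2)w_{k-1}+\sigma_*^2w_{k-2}\big].$$
Induction on $j$, for all $k$ at once, now gives $w_k(t)\prec\omega_t^k+\delta^{j\gamma_0}$. Taking $j$ large proves the claim.

*Step 3.* Under the same supposition, (11)–(13) give
$$S_tY_t=S_{2t}Y_0+\int_0^tS_{2t-s}\big[(A_sY_s+Q(Y_s)+\rho)\,ds+dM_s\big]\prec(1+\delta\Lambda)\,\sigma\sqrt{\delta/t}.$$
So $\Lambda$ may be replaced by $1+\delta\Lambda$. The supposition is trivial for $\Lambda=1/\sigma$. After boundedly many replacements it holds with $\Lambda=2$, which proves the bound on $w_k$.

Finally, $Z=\int_0^\delta\mathcal E_{\delta,s}[(Q(Y_s)+\rho)\,ds+dM_s]$ and $\int_0^\delta\omega_s^2\,ds\prec\delta\sigma^2$. The bounds on $Z$ follow from the bound on $w_2$, (12) and (13). $\square$

LEMMA 3.3. *Let $T\ge1$, and suppose that $\mathcal E_{t,s}$ is uniformly bounded on $\ell^\infty$ for $0\le s\le t\le T$. Put*
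$$\vartheta^2=\sup_{x,\ n\delta\le T}\ \sum_{j<n}|\mathcal E_{n\delta,j\delta}(x,\cdot)|_2^2.$$
*Then $\vartheta\prec\nu\sqrt{T/\delta}$. If $\sigma\ge\vartheta$ and $T\sigma\le\varepsilon^{1/10}$, then for multiples $t\le T$ of $\delta$ we have $\|Y_t\|\prec\sigma$ and*
$$\sum\phi\cdot(Y_t-\mathcal E_{t,0}Y_0)\prec(T\sigma^2+\vartheta)|\phi|_1+|\phi|_2.\tag{15}$$
*Moreover $w_k(t)\prec\sigma^k$ for all $t\in[\delta,T]$.*

PROOF. For $t-s\le1$ the kernel of $\mathcal E_{t,s}$ is bounded by $Cp_{(1+C\varepsilon^2)(t-s)}$. For longer times, factor it as $\mathcal E_{t,s+1}\mathcal E_{s+1,s}$. This gives the bound on $\vartheta$. Duhamel's formula on $[0,\delta]$ gives
$$\mathcal E_{t,0}Y_0=\mathcal E_{t,\delta}S_\delta Y_0+O(\delta\sigma)=O(\sigma),\qquad t\ge\delta.\tag{16}$$

Write $Y_{n\delta}-\mathcal E_{n\delta,0}Y_0=\sum_{j\le n}\mathcal E_{n\delta,j\delta}Z_j$, where $Z_j$ is the variable $Z$ for the $j$th time interval. Stop at the first $j$ with $\|Y_{j\delta}\|>\sigma':=\varepsilon^{-\alpha}\sigma$, where $\alpha>0$ is small. Lemma 3.2 bounds the conditional mean and the size of each term up to that time. Truncate the terms on negligible events and apply Azuma's inequality. This gives (15) for the stopped sum, with $\sigma'$ in place of $\sigma$.

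Taking $\phi=p_r(x,\cdot)$ bounds the norm of that sum by $O_\prec(T\sigma'^2+\vartheta+\sigma_*)=O_\prec(\sigma)$. So w.o.p. we never stop. Since $\alpha$ is arbitrary, (15) follows. For $w_k(t)$, apply Lemma 3.2 from a multiple of $\delta$ in $[t-2\delta,t-\delta]$. $\square$

3.3. *From low density to vacancy.* As in [7], extinction needs a separate argument at low density.

LEMMA 3.4. *Suppose that w.o.p. $\|\eta_t\|\le\varepsilon^{1/10}$ within distance $L^2$ of $x_0$, for all multiples $t\le L^2$ of $\delta$. Then w.o.p. $x_0$ is empty at time $L^2$.*

PROOF. Let $e(x)=\exp(-\sqrt{1+|x-x_0|^2}/C)$, with $C$ so large that $\Delta_\varepsilon e\le e/4$. Put $\mathcal N(t)=E\sum e\,(\eta_{t,1}+5\eta_{t,2})$. By (1),
$$\mathcal N'\le-\tfrac12\mathcal N+C\mathcal P,\qquad\mathcal P(t)=\sum_{x\sim y}e(x)P(x,y\text{ are nonempty at time }t)\le C\mathcal N(t).$$
Let $t\le\delta$, and trace $x$ and $y$ back along the stirring. If both are nonempty, then either a birth occurred on one of the two paths, or both paths start at nonempty sites. The first case contributes at most $C\delta\mathcal N(0)$ to $\mathcal P(t)$.

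Symmetric exclusion started from a deterministic state has nonpositive pair correlations (Liggett [10], Proposition VIII.1.7). So, given $\eta_0$, the second case has probability at most $4S_t\eta_{0,1}(x)S_t\eta_{0,1}(y)$. It contributes at most $C\varepsilon^{1/10}\sqrt{\delta/t}\,\mathcal N(0)$ plus a negligible term.

Thus $\mathcal N(\delta)\le(1-\delta/4)\mathcal N(0)$ up to a negligible term. Iterating shows that $\mathcal N(L^2)$ is negligible. $\square$

**4. Motion of planar fronts.** Until Section 4.2, let $d\ge2$ and $c-c_*\prec\varepsilon^2$, and let $\Phi,\psi,\mathcal L,F$ be taken at $c_*$. Fix a unit vector $\theta$ and put $q(\theta)=\sum_i\theta_i^4\in[1/d,1]$.

A *height* is a function $h$ on $\mathbb R^d$ that is constant in the direction $\theta$. Write $\Phi_h(x)=\Phi(\theta\cdot x+h(x))$, and similarly $\Phi'_h$ and $\psi_h$. Let $G_t$ now denote the heat kernel of $\theta^\perp$, extended to be constant in the direction $\theta$. The displacement of a configuration relative to $\Phi_h$ is measured by
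$$k[\eta,h](z)=\varepsilon^d\sum_xG_1(z-x)\,\psi_h(x)\cdot(\eta(x)-\Phi_h(x)).\tag{17}$$
We truncate $k$ to $[-1,1]$, which matters only outside the regions and events considered. Since $\phi=S_\delta\phi-\int_0^\delta S_r\Delta_\varepsilon\phi\,dr$, we have
$$\Big|\sum\phi\cdot Y\Big|\le\|Y\|\,(|\phi|_1+2\delta|\Delta_\varepsilon\phi|_1).$$
In particular $|k[\eta,h]|\le C\|\eta-\Phi_h\|$ when $h$ has bounded derivatives.

4.1. *One time step.* Put $T=\delta^{-100}$. Assume that $\varepsilon T^{1/3}\le\sigma\le\varepsilon^{1/6}$ and
$$\|\eta_0-\Phi_h\|\le\sigma,\qquad|h|\le T,\qquad T^{j/2}|\nabla^jh|\le\sigma\quad(1\le j\le6).$$
Define $h_t=e^{t\Delta}h$, $\hat k=e^{(T-1)\Delta}k[\eta_0,h]$ and the updated height $h^+=h_T+\hat k$.

PROPOSITION 4.1. *There are numbers $c_\varepsilon$, independent of $\theta$ and of the form stated in Theorem 1.2, such that*
$$\|\eta_T-\Phi_{h^+}\|\prec\delta\sigma+\varepsilon T^{1/4}/\delta,\tag{18}$$
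$$E\,k[\eta_T,h^+]=T\mu\big(c-c_\varepsilon-K\varepsilon^2q(\theta)\big)+O_\prec(\sigma^2).\tag{19}$$

PROOF OF (18). Use the profile $\Psi_t=\Phi_{h_t}$. Taylor expansion gives
$$\rho=(c-c_*)vB(\Phi)+\varepsilon^2\Big(\frac{q(\theta)}{12}\Phi''''+\frac{c_*}{2d}v''B(\Phi)\Big)+O(\sigma^2/T),$$
with the functions evaluated at $\theta\cdot x+h_t(x)$. So Section 3.2 applies.

Fix $z$ and put $a=h(z)$. Within distance $T^2$ of $z$ we have $|h_t-a|\le\varepsilon^{1/7}$. Let $\hat{\mathcal E}_t$ be the continuum semigroup generated by $\Delta+DF(\Phi_a)$. It is the product of the heat semigroup on $\theta^\perp$ and a translate of $e^{t\mathcal L}$, so it is bounded by (4).

Identify lattice functions with step functions. By the local central limit theorem, $S_r$ differs from $e^{r\Delta}$ by $O(\varepsilon/\sqrt r)$ on bounded functions, and this remains true after composition with the neighbor average. Duhamel's formula gives $\|\mathcal E_{t,s}-\hat{\mathcal E}_{t-s}\|_{\infty\to\infty}\le C\varepsilon^{1/7}$ near $z$ when $\delta\le t-s\le2$. Telescoping gives
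$$\|\mathcal E_{t,s}-\hat{\mathcal E}_{t-s}\|_{\infty\to\infty}\le\varepsilon^{1/8},\qquad\delta\le t-s\le T.\tag{20}$$
In particular $\mathcal E_{t,s}$ is bounded.

Apply (20) to a column of $\mathcal E_{s+1,s}$, which is $O(\varepsilon^de^{-|x-y|})$. Diffusion along $\theta^\perp$ then gives $|\mathcal E_{t,s}(x,y)|\le C\varepsilon^d(t-s)^{-1/2}$ for $t-s\ge2$. Hence $\vartheta\prec\varepsilon T^{1/4}/\sqrt\delta$, and Lemma 3.3 applies. By (16), (20) and (4),
$$\mathcal E_{T,0}Y_0=\hat k\,\Phi'_{h_T}+O(\delta\sigma).\tag{21}$$
Since $\Phi_{h^+}=\Phi_{h_T}+\hat k\Phi'_{h_T}+O(\sigma^2)$, (18) follows from (15). $\square$

For (19), fix $z$ and use the test function $\phi_t(x)=\varepsilon^dG_{T+1-t}(z-x)\psi_{h_t}(x)$. The next lemma says that correlations contribute the same drift in all directions.

LEMMA 4.2. *If $\gamma$ is small enough, there is a number $J_\varepsilon$, depending only on $d$, $c_*$ and $\varepsilon$, such that*
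$$\sum\phi_t\cdot EQ(Y_t)=J_\varepsilon+O_\prec(\sigma^2/T),\qquad L\le t\le T.$$
*For some constants $a_d',b_d'$ we have $J_\varepsilon=(a_d'L+b_d'+o(1))\varepsilon^2$, with $a_d'=0$ if $d\ge3$.*

PROOF. Write $W=W_2$. Then $EQ(Y_t)(x)$ is the average over $y\sim x$ of $cB_0W(t;x,y)e_2$. We solve (14) for $W$ on $[t-\ell,t]$, where $\ell=\gamma_1L$ and $\gamma_1$ is small. On this interval $w_k\prec\sigma^k$. As above, we may replace $h_t$ by $a=h(z)$ in all coefficients, with error $O(\varepsilon^{1/7})$.

*The source.* Duhamel's formula for $EY$ over a time $\delta$ gives $|EY(x)-EY(y)|\prec\varepsilon\sigma/\sqrt\delta$ for $x\sim y$. Also $E[Y_2(y)Y(y)]=\chi+O(\varepsilon^{\gamma_0})$, where $\chi=v(1-m,1-v)$. Hence (14) becomes
$$\partial_tW=\mathcal SW+(A\otimes I+I\otimes A)W+1_{\{x\sim y\}}(\Gamma+O(\varepsilon^{\gamma_0}))+O_\prec(\sigma^3).$$
Here $W$ is set to $0$ on the diagonal, and for $y=x\pm\varepsilon e_i$,
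$$\Gamma(x,y)=\frac{c_*}{2d}\big(B(\Phi)\otimes\chi+\chi\otimes B(\Phi)\big)-\theta_i^2\,\Phi'\otimes\Phi',$$
evaluated at $\theta\cdot x+a$. In the average $\bar\Gamma$ over $y\sim x$, the factor $\theta_i^2$ becomes $1/d$. So $\bar\Gamma$, as a function of the normal coordinate, does not depend on $\theta$.

Let $I_s=\int_0^s\tilde S_r(1_{\{x\sim y\}}\Gamma)\,dr\prec\varepsilon^2$. Let $\Gamma^\sharp$ be the measure $2d\varepsilon^d\bar\Gamma(x)\,dx$ on the diagonal of $\mathbb R^{2d}$. Summing the pointwise bound of Lemma 3.1 over adjacent pairs shows that the integrand of $I_s$ is $e^{r\Delta}\Gamma^\sharp+O_\prec((\varepsilon^2/r)^{d/2+\gamma_0})$. Therefore
$$I_s=I_\varepsilon+\int_\varepsilon^se^{r\Delta}\Gamma^\sharp\,dr+O(\varepsilon^{2+\gamma_0}),\qquad\varepsilon\le s\le\ell.$$

In time $\varepsilon$ a particle w.o.p. moves less than $\varepsilon^{1/3}$. So $I_\varepsilon$ is negligible for $|x-y|>3\varepsilon^{1/3}$. By lattice symmetry, its average over $y\sim x$ is $g_\varepsilon\bar\Gamma(x)+O(\varepsilon^{2+\gamma_0})$. Here $g_\varepsilon$ is the expected time in $[0,\varepsilon]$ that two initially adjacent particles spend adjacent.

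*The solution.* Write Duhamel's formula for $W$ with the semigroup $\tilde S$. In the terms containing $W\prec\sigma^2$, Lemma 3.1 lets us replace $\tilde S_r$ by $e^{r\Delta}$ and $A$ by $DF(\Phi_a)$. The error is $O_\prec(\sigma^2[\varepsilon^{\gamma_0}+1\wedge(\varepsilon^2/r)^{\gamma_0}])$. Inside the time integral, $I_\varepsilon$ contributes only $O(\varepsilon^{2+\gamma_0})$, because it is concentrated near the diagonal. By Gronwall's inequality, the average of $W(t;x,y)$ over $y\sim x$ equals
$$\big(\hat{\mathcal E}_\ell^{\otimes2}W(t-\ell)\big)(x,x)+g_\varepsilon\bar\Gamma(x)+\int_0^{\ell-\varepsilon}\big(\hat{\mathcal E}_r^{\otimes2}e^{\varepsilon\Delta}\Gamma^\sharp\big)(x,x)\,dr+O(\varepsilon^{\gamma_0}e^{C\ell}\sigma^2).\tag{22}$$
Choose first $\gamma_1$ and then $\gamma$ so small that $\varepsilon^{\gamma_0}e^{C\ell}$ and the factor $e^{-\ell/C}$ from (4) are both at most $1/T$.

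For a matrix function $X$ of the normal coordinate, put $\Pi(X)=c_*\int\psi\cdot B_0Xe_2$. By (6), $\Pi(\Phi'\otimes\Phi')=0$. By (4), the first term of (22) is $\Phi_a'\otimes\Phi_a'$ times a smooth scalar function on $\theta^\perp$, up to $O_\prec(\sigma^2/T)$. It therefore contributes only $O_\prec(\sigma^2/T)$ to $\sum\phi_t\cdot EQ(Y_t)$.

Let $j_\varepsilon(r)$ be the value of $\Pi$ on the integrand in (22). The same cancellation gives $j_\varepsilon(r)=O(\varepsilon^de^{-r/C})$ for $r\ge1$. The first assertion follows, with
$$J_\varepsilon=g_\varepsilon\Pi(\bar\Gamma)+\int_0^\infty j_\varepsilon(r)\,dr.$$
This does not depend on $\theta$, by rotation invariance of the continuum operators.

*Asymptotics.* By Lemma 3.1, the probability of adjacency at time $\varepsilon^2n$ is $2d(8\pi n)^{-d/2}+O(n^{-d/2-\gamma_0})$. For $r\le1$,
$$j_\varepsilon(r)=2d\varepsilon^d\big(8\pi(r+\varepsilon)\big)^{-d/2}\big(\Pi(\bar\Gamma)+O(\sqrt{r+\varepsilon})\big),$$
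and $\varepsilon^{-d}j_\varepsilon(r)$ converges for each $r>0$. If $d\ge3$, then $g_\varepsilon/\varepsilon^2$ converges and $\int j_\varepsilon=o(\varepsilon^2)$. If $d=2$, dominated convergence shows that each of the two terms of $J_\varepsilon$ has the form $\varepsilon^2(\Pi(\bar\Gamma)L/(2\pi)+\text{const}+o(1))$. $\square$

PROOF OF (19). Define
$$c_\varepsilon=c_*-\frac1\mu\Big(J_\varepsilon+\frac{c_*\varepsilon^2}{2d}\int v''\,\psi\cdot B(\Phi)\Big).\tag{23}$$
Since $\mathcal L^*\psi=0$, we have, with $G=G_{T+1-t}(z-\cdot)$,
$$(\partial_t+\Delta+DF(\Psi_t)^{\mathsf T})(G\psi_{h_t})=G\,(2\Delta h_t\,\psi'_{h_t}+|\nabla h_t|^2\psi''_{h_t})+2\nabla G\cdot\nabla h_t\,\psi'_{h_t}.$$
Passing to the lattice operators costs $O_\prec(\varepsilon^2)$ per unit time. Thus
$$\int_0^T|(\partial_t+\Delta_\varepsilon+A_t^*)\phi_t|_1\,dt\prec\sigma.$$

Test (11) against $\phi_t$ and take expectations. Use Lemmas 3.2 and 3.3 for $EY_t$, and for $EQ(Y_t)$ when $t\le L$. Use Lemma 4.2 when $t\ge L$. Together with the expansion of $\rho$, this gives
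$$\sum\phi_T\cdot EY_T=\sum\phi_0\cdot Y_0+T\mu\big(c-c_\varepsilon-K\varepsilon^2q(\theta)\big)+O_\prec(\sigma^2).$$
Now $\sum\phi_0\cdot Y_0=e^\Delta\hat k(z)$. Expanding (17) in $\hat k$ and using $\int\psi\cdot\Phi'=1$ gives
$$Ek[\eta_T,h^+](z)=\sum\phi_T\cdot EY_T-e^\Delta\hat k(z)+O_\prec(\sigma^2).$$
Together these prove (19). $\square$

4.2. *Long times.* We now include $d=1$. Put $R=\lceil\varepsilon^{-4}\rceil$ and $\sigma_0=\varepsilon^{1/5}$.

- If $d\ge2$, let $c=c_\varepsilon+\beta\varepsilon^2$, $s_\theta=\mu(\beta-Kq(\theta))$, $N=\lceil\varepsilon^{-2}L^3/T\rceil$ and $t_0=NT$.
- If $d=1$, fix $c\in(4,5]$, let $\Phi$ be its wave, and put $s_\theta=s(c)$ and $t_0=T=L^3$.

Partition the lattice into cubic *cells* with $\lceil\varepsilon^{-1/2}\rceil$ sites on each side. A cell is *dense* if its proportions of nonempty and of doubly occupied sites are at least their values at $U_+$ minus $\sigma_0$. A set is dense if all cells meeting it are. Write $\mathbb B(r)$ for the ball of radius $r$ about the origin. In the next statement the origin may be any point of $\mathbb R^d$.

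PROPOSITION 4.3. (i) *If $\mathbb B(R)\cap\{\theta\cdot x\ge0\}$ is dense at time $0$, then w.o.p. $\mathbb B(R/2)\cap\{\theta\cdot x\ge-s_\theta L^3+3L^{5/2}\}$ is dense at time $t_0$.*

(ii) *If $\mathbb B(R)\cap\{\theta\cdot x\le0\}$ is empty at time $0$, then w.o.p. $\mathbb B(R/2)\cap\{\theta\cdot x\le-s_\theta L^3-3L^{5/2}\}$ is empty at time $t_0+L^2$.*

PROOF. *Step 1: following a front.* Suppose that $\|\eta_0-\Phi_a\|\le C\sigma_0$ on $\mathbb B(3R/4)$, for a constant $a$ with $|a|\le L^3$. Put $a'=a+s_\theta L^3$.

Let $d\ge2$. Define $h^{(0)}=a$, $k_n=k[\eta_{nT},h^{(n)}]$ and $h^{(n+1)}=(h^{(n)})^+$, so that
$$h^{(n)}=a+\sum_{i<n}e^{((n-i)T-1)\Delta}k_i.$$
Put $\tau_n=\sigma_0/\sqrt{n+1}+\varepsilon T^{1/3}$. We claim that w.o.p., for all $n\le N$, on $\mathbb B(3R/4-nT^3)$,
$$\|\eta_{nT}-\Phi_{h^{(n)}}\|\le C\tau_n,\qquad|h^{(n)}|\le T,\qquad T^{j/2}|\nabla^jh^{(n)}|\le\tau_n/\sqrt\delta\quad(1\le j\le6).$$
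Note that $NT^3=o(R)$.

Stop at the first $n$ for which this fails. Before that time, Proposition 4.1 applies at step $i$ with $\sigma=\tau_i/\sqrt\delta$. By (18), the first bound holds w.o.p. at step $n$. By (19), for $1\le i<n$,
$$k_i=T\varepsilon^2s_\theta+O_\prec(\tau_i^2/\delta)+D_i,$$
where the $D_i\prec\tau_i$ are martingale differences.

The operator $T^{j/2}\nabla^je^{((n-i)T-1)\Delta}$ annihilates constants and has norm $O((n-i)^{-1/2})$. Azuma's inequality gives
$$T^{j/2}|\nabla^jh^{(n)}|\prec\frac{\sigma_0}{\sqrt n}+\Big(\sum_{i<n}\frac{\tau_i^2}{n-i}\Big)^{1/2}+\frac1\delta\sum_{i<n}\frac{\tau_i^2}{\sqrt{n-i}}\prec\tau_n.$$
For the last sum we used $\varepsilon^2T^{2/3}\sqrt N\prec\varepsilon T^{1/6}$. In the same way, since $\sum_{i<N}\tau_i^2\prec T^{-1/3}$,
$$h^{(n)}-a-nT\varepsilon^2s_\theta\prec\sigma_0+T^{-1/6}+T^{-1/3}/\delta.$$
So w.o.p. we never stop. In the last step the reference profile has height $a'+o(1)$, and $\sigma\le\sigma_0$.

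For $d=1$, use the single profile $\Psi_t=\Phi_{a+s(c)t}$, with $\sigma=C\sigma_0$ and $\rho=O(\varepsilon^2)$. The proof of (20) works in the moving frame. So Lemma 3.3 applies, and (4) and (16) give $\mathcal E_{T,0}Y_0=O(\sigma)(|\Phi'_{a'}|+\varepsilon^{1/8})$.

In either case, apply (15) in the last step with $\phi$ uniform on a cell, so that $|\phi|_2\le\varepsilon^{1/4}$. Use (21), or its one-dimensional version above, for the linear term. Cell averages of $Y$ are then $o(\sigma_0)$ wherever $\Phi'_{a'}$ is negligible. Thus w.o.p., at time $t_0$ and within $\mathbb B(R/2)$, the set $\{\theta\cdot x+a'\ge L^{5/2}\}$ is dense. By Lemmas 3.3 and 3.4, the set $\{\theta\cdot x+a'\le-L^{5/2}\}$ is empty.

*Step 2: preparing a front.* If $Y$ is bounded and its cell averages are $O(\sigma_0)$, then $|S_rY|\le C\sigma_0+C\sqrt{\varepsilon/r}$, so $\|Y\|\le C\sigma_0$. It is therefore enough to match the two proportions in each cell. By Lemma 2.2, the wave prescribes proportions with $0\le v\le u\le1$.

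For (i), take $a=-L^2$. Remove particles until each proportion equals, up to rounding, the smaller of its initial value and the value prescribed by $\Phi_a$. Step 1 and attractiveness give (i).

For (ii), first consider the process started from the full configuration. Let $\Psi$ solve $\Psi'=F(\Psi)$ at parameter $c$, with $\Psi_0=(1,1)$. It stays on the curve $v=m^2$ and converges exponentially to $U_+$. The propagator $\mathcal E$ is positive, so its norm is that of the linearized ODE, which is bounded. Apply Lemma 3.3 up to time $L^2$ with $\sigma=\varepsilon^{2/9}$. At that time the cell averages are w.o.p. $U_++o(\sigma_0)$.

By attractiveness, these values bound the proportions for our process from above. By (10), the set $\mathbb B(0.9R)\cap\{\theta\cdot x\le-L^{5/2}\}$ is w.o.p. still empty. We can therefore add particles to match $\Phi_a$ with $a=2L^{5/2}$, and apply Step 1. $\square$

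**5. Stationary distributions and extinction.** Call $i\in\mathbb Z^d$ *good* if the cube $i+[0,1)^d$ is dense. We also use a second meaning of good, namely that this cube is empty. For a direction $\theta$ and a time $t_1\le\varepsilon^{-3}$, consider the following.

CONDITION $(*)_\theta$. If all $j$ with $|j-i|\le2R$ and $\theta\cdot(j-i)\ge1$ are good, then w.o.p. $i$ is good a time $t_1$ later.

By Proposition 4.3, this holds for "dense" when $s_\theta>0$ and for "empty" when $s_\theta<0$, uniformly over directions with $|s_\theta|$ bounded below. Note that $s_{-\theta}=s_\theta$.

Fix a set of directions in which the condition holds. Call $(i,n)$ an *error* if $i$ is bad at time $nt_1$, although the hypothesis held at time $(n-1)t_1$ in one of these directions. Divide each layer $\mathbb Z^d\times\{n\}$ into *boxes* of side $R$. Given the past, (10) shows that an error at $i$ is contained in an event of negligible probability determined by the marks within distance $R$ of $i$. Hence there is a negligible $p$ such that, for any $m$ distinct boxes,
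$$P(\text{each of them contains an error})\le p^m.\tag{24}$$

5.1. *Stability of a phase.* The next lemma is a case of Toom's theorem [12], with the polynomial dependence on $R$ that we need. Its proof is a version of the two-charge contour argument; compare Swart, Szabó and Toninelli [11].

LEMMA 5.1. *Suppose $(*)_\theta$ and $(*)_{-\theta}$ hold, and all points are good initially. Then the probability that $0$ is bad at time $nt_1$ is negligible, uniformly in $n$.*

PROOF. A bad space-time point $z$ that is not an error has bad parents $z^+$ and $z^-$ in the preceding layer, within distance $2R$, with $\pm\theta\cdot(z^\pm-z)\ge1$. Fix a choice of parents. Let $e^\pm(z)$ be the error reached by repeatedly taking the $\pm$ parent, with $e^\pm(z)=z$ if $z$ is an error.

For each bad non-error $z$, draw a link from $e^-(z^+)$ to $e^+(z^-)$. Let $D$ be the total number of steps in the two chains that define it. The link has length at most $CR(D+1)$, and it increases $\theta\cdot x$ by at least $D-4R$.

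There is a directed path of links from $e^+(z)$ to $e^-(z)$. Indeed, by induction on time, we may follow the path for $z^+$, then the link of $z$, then the path for $z^-$.

Suppose $z_0=(0,n)$ is bad. Take its path and erase loops at the level of boxes. We obtain $m\ge1$ distinct boxes containing errors, joined by links with step counts $D_1,\dots,D_{m-1}$. Let $D_0$ be the number of steps from $z_0$ to $e^+(z_0)$. Then
$$\sum_{i\ge1}D_i-CRm\le\theta\cdot(e^-(z_0)-e^+(z_0))\le-D_0.$$
So the walk from $z_0$ through these boxes has total length at most $CR^2m$. There are at most $(CR^2)^{(d+1)m}$ such sequences of boxes. Summing (24) over them and over $m$ gives a negligible bound. $\square$

5.2. *Growth of empty regions.* Put $\varrho_0=R$, $\varrho_{k+1}=4\varrho_k^3$, $T_0=t_0+L^2$ and $T_{k+1}=\varrho_k^2T_k$. Then $T_k/\varrho_k\le T_0/R=o(1)$.

LEMMA 5.2. *Let $s_\theta<0$, let $\varepsilon$ be small and put $M=40d$. For every $k\ge0$ and any origin, if $\mathbb B(\varrho_k)\cap\{\theta\cdot x\le0\}$ is empty, then $\mathbb B(\varrho_k/2)\cap\{\theta\cdot x\le2^{k+1}\}$ is empty at time $T_k$ with probability at least $1-\varrho_k^{-M}$.*

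PROOF. The case $k=0$ is Proposition 4.3(ii). To pass from $k$ to $k+1$, make $\varrho_k^2$ steps of duration $T_k$, reducing the radius by $2\varrho_k$ at each step.

By a union bound over sites, in each step the flat face of the empty region advances by $2^{k+1}$, except with conditional probability $\varrho_k^{4d-M}$. By (10), the face never retreats by more than $\varrho_k$ in a step, except with probability $e^{-\varrho_k/C}$.

If at most three steps fail, the face advances by at least $(\varrho_k^2-3)2^{k+1}-3\varrho_k\ge2^{k+2}$. The total failure probability is at most $\varrho_k^{4(2+4d-M)}+e^{-\varrho_k/C}\le\varrho_{k+1}^{-M}$. $\square$

5.3. *Proofs of the theorems.*

PROOF OF THEOREM 1.2. (a) Here $s_\theta<0$ uniformly in $\theta$. Suppose $\mathbb B(\varrho)$ is empty, where $\varrho_k^3\le\varrho<\varrho_{k+1}^3$. For each site $x\in\mathbb B(\varrho+1)$, apply Lemma 5.2 with $\theta=x/|x|$ (any $\theta$ if $x=0$) and origin $x-2\theta$. Together with (10), this shows that with probability at least $1-\varrho^{-2}$, the ball $\mathbb B(\varrho+1)$ is empty at time $T_k$ and $\mathbb B(\varrho/2)$ stays empty in the meantime.

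Summing over $\varrho$, an empty ball $\mathbb B(R^3)$ grows forever with probability at least $1/2$. From any configuration, this ball is emptied in unit time with probability bounded below. So the probability that every site is eventually empty is bounded below uniformly in the initial state. By Lévy's zero–one law it equals one.

(b) We have $s_\theta>0$ for $\theta=\pm(1,\dots,1)/\sqrt d$. Apply Lemma 5.1 to the process started from the full configuration, and let $n\to\infty$. Under the upper invariant measure, which is translation invariant, a given cell is then dense w.o.p. The matching upper bound on the proportions was obtained at time $L^2$ in the proof of Proposition 4.3(ii), and the law decreases in time. Finally, $m_+(c_*)>3/5$ by Lemma 2.2.

(c) We have $s_{\pm e_1}<0$. Suppose the population starts inside $\mathbb B(n)$. For large $k$, apply Lemma 5.2 with $\theta=\pm e_1$ and origins $\mp(n+1)e_1$. With probability tending to one as $k\to\infty$, the ball $\mathbb B(\varrho_k/3)$ is empty at time $T_k$. By (10), the same is true of its complement.

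(d) Here $(*)_\theta$ holds for "dense" in all directions. Suppose all integer points of $\mathbb B(\varrho)$ are good, with $\varrho\ge R^3$. Using $\theta=-i/|i|$ at the point $i$, we see that in the absence of errors all integer points of $\mathbb B(\varrho+1/2)$ are good one step later.

So in $4R^3$ steps a good ball of radius $R^3$ produces its two translates by $\pm2R^3e_1$, unless there is an error within distance $3R^3$ of its center during that time. These space-time cylinders contain polynomially many boxes and have bounded overlap. By (24), any $m$ of them all contain errors with probability at most $p_1^m$, where $p_1$ is negligible. The contour argument for oriented percolation (see Durrett [5]) gives survival from a full ball with positive probability. One couple fills that ball with positive probability.

The expansions of $\lambda_e$ and $\lambda_f$ follow from (a)–(d) and monotonicity in $\lambda$. $\square$

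PROOF OF THEOREM 1.1. By Lemma 2.2, $s$ has a zero, and all its zeros lie in $(25/6,9/2)$. The preceding proof applies to any zero $c_*$. It shows that $2d\lambda_e$ and $2d\lambda_f$ converge to $c_*$ when $d\ge2$. Hence the zero is unique, and $s(c)$ has the sign of $c-c_*$.

For $d=1$, the proofs of (a) and (c) apply to each fixed $c\in(4,c_*)$, and those of (b) and (d) apply to each fixed $c\in(c_*,5]$. Monotonicity in $\lambda$ completes the proof. $\square$

PROOF OF THEOREM 1.3. The modified process is attractive. A space-time region of polynomial size w.o.p. contains no spontaneous birth, so Condition $(*)_\theta$ and (24) remain valid. Lemma 5.1 applies to "dense" with the diagonal directions, and to "empty" with $\pm e_1$. Start from the full and from the empty configuration, and let time tend to infinity. The two limits are translation invariant stationary distributions. As in (b), the mean of the first tends to $U_+(c_*)$, while the mean of the second tends to $0$. $\square$
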